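\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{Ltheorem}{Theorem}
\renewcommand{\theLtheorem}{\Alph{Ltheorem}}
\newtheorem*{theoremBprime}{Theorem B$'$}
\newtheorem*{theoremCprime}{Theorem C$'$}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\EE}{\mathscr{E}}
\newcommand{\Tt}{\widetilde{\Theta}}

\title{Complex analogues of the long line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The long line is a real-analytic manifold that is not compact, although each of its countable subsets has compact closure. Rad\'o's theorem rules out such behaviour for Riemann surfaces, but it does not extend to complex manifolds of higher dimension. We prove in ZFC that a connected complex surface in which every countable set has compact closure is compact. In contrast, the Continuum Hypothesis yields, in every dimension $n\geq 2$, a connected complex manifold that is sequentially compact and not compact. The existence of such a surface of weight $\aleph_1$ is independent of ZFC. We also show that no product of the long line with a manifold admits a complex structure.
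\end{abstract}

\section{Introduction}

By a {\em manifold} we mean a connected Hausdorff locally Euclidean space, with no countability assumption. A {\em complex surface} is a complex manifold of complex dimension two. A space is {\em $\omega$-bounded} if each of its countable subsets has compact closure. For manifolds, one has
\begin{align} \label{eq:implications}
\text{compact} \ \Longrightarrow\ \text{$\omega$-bounded} \ \Longrightarrow\ \text{sequentially compact},
\end{align}
and the last property is equivalent to countable compactness. In the presence of a countable base, the three properties coincide.

Among real manifolds, the first implication is far from reversible. The {\em long line} $\LL$ is $\omega$-bounded and not compact, and Kneser equipped it with a real-analytic structure (\cite{Kneser}). Nyikos developed a structure theory of $\omega$-bounded real surfaces, and found $2^{\aleph_1}$ simply connected ones (\cite{Nyikos84}). No non-compact surface of this kind carries a complex structure, by the following classical result.

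\begin{theorem}[\cite{Rado}]
Every Riemann surface has a countable base.
\end{theorem}

Kapovich recently extended Rad\'o's theorem to conformal manifolds of higher dimension, and asked which other geometric structures force paracompactness (\cite[Question 2]{Kapovich}). Complex structures in general do not: in 1953, Calabi and Rosenlicht constructed complex manifolds without a countable base in every dimension $n\geq 2$ (\cite{CR}). Their basic example is a counterpart of the Pr\"ufer surface. It carries a non-constant holomorphic function, so by the maximum principle it is not sequentially compact.

This leaves the question of whether the long line has a complex counterpart too. {\em Can a non-compact complex manifold be $\omega$-bounded, or at least sequentially compact?} We know of no earlier answer in any dimension $n\geq 2$. Our main result settles the first version of the question for surfaces. It needs no K\"ahler hypothesis and no additional axiom of set theory.

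\begin{Ltheorem} \label{thm:A}
Every $\omega$-bounded complex surface is compact.
\end{Ltheorem}

Theorem~\ref{thm:A} is proved in Section~\ref{sect:surfaces}, after preparations in Sections~\ref{sect:chains} and~\ref{sect:hartogs}. A counterexample would be the union of a chain of $\omega_1$ relatively compact domains. We show that on most members of such a chain all bounded plurisubharmonic functions are constant, and that the region between two of these members is pseudoconvex. We then use that region to produce a non-constant bounded plurisubharmonic function.

The second version of the question has the opposite answer under the Continuum Hypothesis (CH).

\begin{Ltheorem} \label{thm:B}
Assume CH. For every $n\geq 2$, there is a complex manifold of dimension $n$ and weight $\aleph_1$ that is sequentially compact and not compact.
\end{Ltheorem}

The manifold in Theorem~\ref{thm:B} is an increasing union of $\omega_1$ copies of $\C^n$. Countable unions of this kind were studied by Wold (\cite{Wold}) and by Boc Thaler and Forstneri\v{c} (\cite{BTF}). For surfaces of weight $\aleph_1$, Theorem~\ref{thm:A} shows that some assumption beyond ZFC is unavoidable.

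\begin{Ltheorem} \label{thm:C}
The statement ``every sequentially compact complex surface of weight at most $\aleph_1$ is compact'' is independent of ZFC.
\end{Ltheorem}

Theorems~\ref{thm:B} and~\ref{thm:C} are proved in Section~\ref{sect:sequential}.

We do not know whether Theorem~\ref{thm:A} holds in higher dimensions. The next result, proved in Section~\ref{sect:chains}, excludes the most obvious candidates for a counterexample. Here $\LL_+$ is the {\em open long ray}, that is, $\omega_1\times[0,1)$ with the lexicographic order topology and with its least point removed.

\begin{Ltheorem} \label{thm:D}
No complex manifold has an open subset homeomorphic to $\LL_+\times\R^m$. In particular, $\LL\times N$ admits no complex structure, whatever the manifold $N$.
\end{Ltheorem}

We close the introduction with the two questions that our results leave unanswered.

\begin{problem}
Is every $\omega$-bounded complex manifold of dimension $n\geq 3$ compact?
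\end{problem}

By Theorem~\ref{thm:A}, a sequentially compact non-compact complex surface of any weight contains a subspace that is separable, first countable, countably compact, and not compact. A surface of this kind constructed in ZFC would therefore also answer Nyikos's question on the existence of such spaces (\cite{Nyikos90}). One may still hope to replace CH with other hypotheses.

\begin{problem}
Does Martin's Axiom imply that there is a sequentially compact non-compact complex surface?
\end{problem}

\section{Chains of length $\omega_1$} \label{sect:chains}

In this section, we show that two objects of complex analysis stabilize along increasing chains of $\omega_1$ domains. The first is an extremal plurisubharmonic function, which is needed for Theorem~\ref{thm:A}. The second is a metric of Carath\'eodory type, which yields Theorem~\ref{thm:D}.

A {\em domain} is a non-empty connected open set, and a {\em club} is a closed unbounded subset of $\omega_1$. The intersection of two clubs is a club. For every $g\colon\omega_1\to\omega_1$, the limit ordinals $\delta$ that are {\em closed under $g$}, meaning that $g(\alpha)<\delta$ for all $\alpha<\delta$, form a club. We refer to \cite[Chapter 8]{Jech} for these facts, and to \cite[Chapter I]{Demailly} for the basic properties of plurisubharmonic functions.

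Both stabilization arguments rest on the following elementary fact, which Dahmen and Luk\'acs state for all countably directed sets.

\begin{lemma}[{\cite[Lemma 2.10]{DL}}] \label{lem:monotone}
A monotone real-valued function on a final segment of $\omega_1$ is eventually constant.
\end{lemma}

The next lemma is standard (cf.~\cite{Nyikos84}).

\begin{lemma} \label{lem:filtration}
A non-compact $\omega$-bounded manifold $M$ is the union of relatively compact domains $\{M_\alpha\}_{\alpha<\omega_1}$ such that $\overline{M_\alpha}\subseteq M_{\alpha+1}$ for every $\alpha$, and $M_\delta=\bigcup_{\alpha<\delta}M_\alpha$ for every limit ordinal $\delta$.
\end{lemma}

\begin{proof}
Let $M_0$ be a relatively compact coordinate ball. Given $M_\alpha$, cover $\overline{M_\alpha}$ by finitely many relatively compact coordinate balls that meet it, and let $M_{\alpha+1}$ be their union. At a limit stage, the union of the earlier domains is second countable, hence separable, and so it has compact closure. The union of all the $M_\alpha$ is open. It is also closed, because each sequence in it lies in a single $M_\alpha$. Since $M$ is connected, the union is $M$.
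\end{proof}

We call such a family a {\em filtration} of $M$. Each $M_\alpha$ is second countable, and each Lindel\"of subset of $M$ lies in some $M_\alpha$.

\begin{proposition} \label{prop:liouville}
Let $\{M_\alpha\}_{\alpha<\omega_1}$ be a filtration of a non-compact $\omega$-bounded complex manifold $M$. For all $\delta$ in some club, every plurisubharmonic function on $M_\delta$ that is bounded above is constant.
\end{proposition}

\begin{proof}
Let $\mathscr{P}_\alpha$ be the set of plurisubharmonic functions $v$ on $M_\alpha$ such that $v\leq 1$ everywhere and $v\leq 0$ on $M_0$. Put $u_\alpha:=\sup\mathscr{P}_\alpha$. Then $0\leq u_\alpha\leq 1$. The upper semicontinuous regularization of $u_\alpha$ is plurisubharmonic, and it vanishes on the open set $M_0$, so it belongs to $\mathscr{P}_\alpha$. Thus $u_\alpha$ itself is plurisubharmonic. If $\beta\leq\gamma$, then $u_\gamma\leq u_\beta$ on $M_\beta$.

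Fix $\alpha$, and fix a finite measure $\mu$ on $M_\alpha$ with a smooth positive density. The function $\beta\mapsto\int_{M_\alpha}u_\beta\,d\mu$ is non-increasing for $\beta\geq\alpha$. By Lemma~\ref{lem:monotone}, it is constant from some $g(\alpha)\geq\alpha$ on. Plurisubharmonic functions that agree almost everywhere are equal, and therefore
\begin{align} \label{eq:stable}
u_\beta=u_{g(\alpha)} \text{ on } M_\alpha \quad\text{for all } \beta\geq g(\alpha).
\end{align}
It follows that there is a plurisubharmonic function $u$ on $M$ that agrees with $u_{g(\alpha)}$ on $M_\alpha$ for every $\alpha$. An upper semicontinuous function on a sequentially compact space attains its supremum. By the maximum principle, $u$ is constant, and so $u=0$.

Let $\delta$ be a limit ordinal closed under $g$. By (\ref{eq:stable}), $u_\delta$ vanishes on $M_\alpha$ for every $\alpha<\delta$, that is, $u_\delta=0$. Suppose that $v\not\equiv-\infty$ is plurisubharmonic and bounded above on $M_\delta$, and put $s:=\sup_{M_0}v$. For small $\varepsilon>0$, one has $\varepsilon(v-s)\in\mathscr{P}_\delta$, and hence $v\leq s$ on $M_\delta$. Consequently, $v$ attains its supremum on the compact set $\overline{M_0}\subseteq M_\delta$, and $v$ is constant.
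\end{proof}

In the proof of Theorem~\ref{thm:D}, we form a metric on a union from the eventual values of metrics on the pieces, as in the proof of \cite[Theorem 2.9]{DL}. We also use Fodor's theorem: a function that assigns to each countable limit ordinal a smaller ordinal is constant on an uncountable set (\cite[Theorem 8.7]{Jech}).

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Suppose that $\LL_+\times\R^m$ has a complex structure. We regard the non-zero countable ordinals as points of $\LL_+$, and write $B_k\subseteq\R^m$ for the open ball of radius $1/k$ about the origin. For each limit ordinal $\delta$, choose an ordinal $0<\gamma_\delta<\delta$ and an integer $k_\delta\geq 1$ such that $(\gamma_\delta,\delta]\times B_{k_\delta}$ lies in a holomorphic chart with bounded image. By Fodor's theorem, there are $\gamma$ and $k$ such that $(\gamma_\delta,k_\delta)=(\gamma,k)$ for uncountably many $\delta$. Hence, for every $\alpha>\gamma$, the open set $W_\alpha:=(\gamma,\alpha)\times B_k$ lies in such a chart.

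For $x,y\in W_\alpha$, put
\begin{align}
c_\alpha(x,y):=\sup\{|f(x)-f(y)| : f \text{ is holomorphic on } W_\alpha \text{ and } |f|\leq 1\}.
\end{align}
Bounded holomorphic functions separate the points of $W_\alpha$, so $c_\alpha$ is a metric. It is continuous by the Cauchy estimates. For fixed $x$ and $y$, the number $c_\alpha(x,y)$ is non-increasing in $\alpha$, and by Lemma~\ref{lem:monotone} it has an eventual value $c(x,y)$. Since this value is attained, $c$ is a metric on $\bigcup_\alpha W_\alpha$. It is continuous, because $c\leq c_\alpha$ on $W_\alpha\times W_\alpha$.

Let $\Sigma$ be the set of points $(\alpha,0)$, where $\alpha$ is an ordinal with $\gamma<\alpha<\omega_1$. Then $\Sigma$ is sequentially compact. Thus $(\Sigma,c)$ is a compact metric space, and so it is separable. On the other hand, each countable subset of $\Sigma$ lies in a compact proper initial segment of $\Sigma$, and this segment is closed in $(\Sigma,c)$. This is a contradiction.
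\end{proof}

\section{Hartogs convexity} \label{sect:hartogs}

In this section, we show that the boundaries of most members of a filtration of a complex surface are pseudoconvex from both sides. These boundaries need not be smooth, so we express pseudoconvexity in terms of Hartogs figures. Let $\Delta\subseteq\C$ be the open unit disc, and put
\begin{align}
Q:=\overline\Delta\times\overline\Delta, \qquad
H:=(\overline\Delta\times\{0\})\cup(\partial\Delta\times\overline\Delta).
\end{align}

\begin{definition}
A {\em bidisc} in a complex surface $X$ is an injective holomorphic map from an open neighbourhood of $Q$ into $X$. An open set $A\subseteq X$ is {\em Hartogs convex} if $f(H)\subseteq A$ implies $f(Q)\subseteq A$ for every bidisc $f$ in $X$.
\end{definition}

The intersection of two Hartogs convex sets is Hartogs convex. In $\C^2$, the notion is the usual pseudoconvexity, and we need the following part of that equivalence.

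\begin{theorem}[{\cite[Chapter II, \S5]{Range}}] \label{thm:oka}
If an open set $G\subsetneq\C^2$ is Hartogs convex, then $-\log\operatorname{dist}(\cdot,\C^2\setminus G)$ is plurisubharmonic on $G$.
\end{theorem}

\begin{proposition} \label{prop:convex}
Let $\{M_\alpha\}_{\alpha<\omega_1}$ be a filtration of a non-compact $\omega$-bounded complex surface $M$. For all $\delta$ in some club, both $M_\delta$ and $M\setminus\overline{M_\delta}$ are Hartogs convex.
\end{proposition}

The two sides are treated in separate lemmas.

\begin{lemma} \label{lem:inside}
In the setting of Proposition~\ref{prop:convex}, for every $\alpha<\omega_1$ there is $\beta<\omega_1$ such that $f(Q)\subseteq M_\beta$ for every bidisc $f$ in $M$ with $f(H)\subseteq M_\alpha$.
\end{lemma}

\begin{proof}
We use the maximum norm $|\cdot|$ on $\C^2$. For $k\geq 2$, let $P_k$ and $P_k^+$ be the open polydiscs about the origin of radii $1+1/k$ and $1+3/k$, and let $H_k$ be the open $1/k$-neighbourhood of $H$. By Hartogs' theorem, every holomorphic function on $H_k$ extends holomorphically to $P_k$, and the extension takes no new values.

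Let $\mathscr{F}_k$ be the set of injective holomorphic maps $f\colon P_k^+\to M$ with $f(\overline{H_k})\subseteq M_\alpha$. Every bidisc $f$ with $f(H)\subseteq M_\alpha$ restricts to a member of some $\mathscr{F}_k$. Give $\mathscr{F}_k$ the topology induced, through restriction, by the compact-open topology of $C(\overline{H_k},M_\alpha)$. This topology is second countable, because $M_\alpha$ is. For $f\in\mathscr{F}_k$, the set
\begin{align}
\mathscr{N}_f:=\{g\in\mathscr{F}_k : g(\overline{H_k})\subseteq f(P_k^+) \text{ and } |f^{-1}\circ g-\operatorname{id}|<1/k \text{ on } \overline{H_k}\}
\end{align}
is an open neighbourhood of $f$.

Let $g\in\mathscr{N}_f$. The map $f^{-1}\circ g$ extends from $H_k$ to a holomorphic map $h\colon P_k\to\C^2$ with $|h-\operatorname{id}|<1/k$. In particular, $h(P_k)\subseteq P_k^+$. The holomorphic maps $f\circ h$ and $g$ agree on $H_k$, and hence on $P_k$. Therefore $g(Q)\subseteq f(P_k^+)$.

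Each $\mathscr{F}_k$ is covered by countably many sets $\mathscr{N}_f$. The union of the corresponding sets $f(P_k^+)$, over all $k$, is Lindel\"of, and so it lies in some $M_\beta$.
\end{proof}

The second lemma is a variant of a known relation between pseudoconvexity in $\C^2$ and the local maximum principle on the complement (cf.~\cite{Slodkowski}).

\begin{lemma} \label{lem:outside}
Let $\Omega$ be a domain in a complex surface $X$. If every bounded plurisubharmonic function on $\Omega$ is constant, then $X\setminus\overline\Omega$ is Hartogs convex.
\end{lemma}

\begin{proof}
Suppose that $f$ is a bidisc such that $\overline\Omega$ meets $f(Q)$ but not $f(H)$. Choose $r>1$ such that $f$ is defined near $Q_r:=\overline\Delta\times r\overline\Delta$ and $f(\partial\Delta\times r\overline\Delta)$ misses $\overline\Omega$. We use $f$ as a chart, with coordinates $(z,w)$ and Euclidean norm $\|\cdot\|$. On the compact set $K:=\overline\Omega\cap Q_r$, one has $w\neq 0$ and $|z|<1$.

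Pick $\eta>0$ with $\eta(1+r^2)<\log r$, and put
\begin{align}
\rho(z,w):=-\log|w|+\eta(|z|^2+|w|^2).
\end{align}
Then $\rho\geq 0$ on the non-empty set $K\cap Q$, while $\rho<0$ at the points of $Q_r$ with $|w|=r$. Thus the maximum of $\rho$ over $K$ is attained at an interior point $q$ of $Q_r$. The function $\sigma(x):=\rho(x)-\rho(q)-\eta\|x-q\|^2$ is pluriharmonic where $w\neq 0$. It satisfies $\sigma(q)=0$, and $\sigma(x)\leq-\eta\|x-q\|^2$ for $x\in K$.

Let $B$ be an open ball about $q$, of radius $s$, whose closure lies in the interior of $Q_r$ and misses $\{w=0\}$. Define $v:=\max(\sigma,-\eta s^2/2)$ on $\Omega\cap B$, and $v:=-\eta s^2/2$ on the rest of $\Omega$. The two formulas agree at the points of $\Omega\cap B$ with $\|x-q\|>s/\sqrt2$. Hence $v$ is a bounded plurisubharmonic function on $\Omega$. It is negative on $\Omega\setminus\{q\}$, and its supremum is $0$, because $q\in\overline\Omega$. So $v$ is not constant, contrary to the hypothesis.
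\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:convex}]
Let $\delta$ be a limit ordinal that is closed under the function $\alpha\mapsto\beta$ of Lemma~\ref{lem:inside} and belongs to the club of Proposition~\ref{prop:liouville}. If a bidisc $f$ satisfies $f(H)\subseteq M_\delta$, then $f(H)\subseteq M_\alpha$ for some $\alpha<\delta$ by compactness, and so $f(Q)\subseteq M_\delta$. Thus $M_\delta$ is Hartogs convex. By Lemma~\ref{lem:outside}, so is $M\setminus\overline{M_\delta}$.
\end{proof}

\section{$\omega$-bounded complex surfaces} \label{sect:surfaces}

In this section, we deduce Theorem~\ref{thm:A} from the following statement, in which no set theory is involved.

\begin{theorem} \label{thm:twoends}
Let $X$ be a non-compact complex surface, $\Omega\subseteq X$ a relatively compact domain, and $F\subseteq\Omega$ a compact set with non-empty interior. If $A:=\Omega\setminus F$ is Hartogs convex, then $\Omega$ carries a non-constant bounded plurisubharmonic function.
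\end{theorem}

On a complete K\"ahler manifold, a harmonic function of finite energy is pluriharmonic. This principle was used to study ends by Gromov, by Li, and by Napier and Ramachandran (\cite{Gromov}, \cite{Li}, \cite{NR}). We follow the same plan. On a surface, the K\"ahler form can be replaced with a $dd^c$-closed Hermitian form, and such a form always exists near a compact set.

We write $d^c=i(\bar\partial-\partial)$, so that $dd^c=2i\partial\bar\partial$. A {\em Hermitian form} is a smooth positive definite real $(1,1)$-form. The first of two preparatory lemmas is Gauduchon's argument (\cite{Gauduchon}), applied to a double.

\begin{lemma} \label{lem:gauduchon}
Every relatively compact domain $Y$ in a non-compact complex surface carries a Hermitian form $\Theta$ with $dd^c\Theta=0$.
\end{lemma}

\begin{proof}
Choose a relatively compact domain $Y_1\supseteq\overline Y$ with smooth boundary, and a Hermitian form $\Theta_0$ on $Y_1$. The boundary of $Y_1$ is not empty, so the double $Z$ of $\overline{Y_1}$ is a closed connected smooth manifold. The operator $g\mapsto (dd^cg\wedge\Theta_0)/\Theta_0^2$ on $Y_1$ is real and of second order, has positive definite leading coefficients, and annihilates constants. By a partition of unity, there is an operator $L$ on $Z$ with the same properties that agrees with it on $Y$. Let $\mu$ be a smooth positive density on $Z$ that agrees with $\Theta_0^2$ on $Y$, and let $L^*$ be the formal adjoint of $L$ with respect to $\mu$.

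By the maximum principle, $\ker L$ consists of the constants. Since $L$ has index zero, $\ker L^*$ is spanned by a single non-zero smooth real function $f$. If $f$ changed sign, there would be a smooth $p>0$ with $\int fp\,d\mu=0$. Then $p=Lg$ for some $g$, which is impossible at a maximum point of $g$. So we may assume that $f\geq 0$, and then $f>0$ by the strong maximum principle for non-negative solutions. For every test function $g$ on $Y$,
\begin{align}
\int_Y g\,dd^c(f\Theta_0)=\int_Y f\,dd^cg\wedge\Theta_0=\int_Z f\,Lg\,d\mu=0.
\end{align}
Hence $\Theta:=f\Theta_0$ is as required.
\end{proof}

The second lemma is a standard patching argument.

\begin{lemma} \label{lem:exhaustion}
Let $Y$ be a complex surface with a Hermitian form $\Theta$, and let $A\subseteq Y$ be a relatively compact Hartogs convex open set with non-empty boundary. Then there is a smooth proper function $\varphi\colon A\to[1,\infty)$ with $dd^c\varphi\geq-\Theta$.
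\end{lemma}

\begin{proof}
Let $s(x)$ be the Riemannian distance from $x$ to $Y\setminus A$. Choose finitely many charts onto the ball of radius $8$ in $\C^2$, each centred at a point of $\partial A$, such that $V:=\bigcup_jB_j(1)$ contains $\partial A$. Here $B_j(r)$ denotes the concentric ball of radius $r$ in the $j$-th chart.

Regard $G_j:=A\cap B_j(8)$ as a subset of $\C^2$. If a bidisc $f$ in $\C^2$ satisfies $f(H)\subseteq G_j$, then $f(Q)\subseteq B_j(8)$ by the maximum principle, and so $f(Q)\subseteq G_j$. Thus $G_j$ is Hartogs convex in $\C^2$. Let $s_j$ be the Euclidean distance to $\C^2\setminus G_j$. By Theorem~\ref{thm:oka}, $-\log s_j+\|\cdot\|^2$ is continuous and strictly plurisubharmonic on $G_j$. By Richberg's theorem, it is within distance $1$ of a smooth plurisubharmonic function $\varphi_j$ (\cite[Theorem I.5.21]{Demailly}).

On $A\cap B_j(3)$, one has $s_j\leq 3$, so $s_j$ is the Euclidean distance to $B_j(7)\setminus A$. Since the chart is bi-Lipschitz on $B_j(7)$, the ratio $s_j/s$ is bounded above and away from zero on $A\cap B_j(3)$. Hence there is $C>0$ such that
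\begin{align} \label{eq:comparable}
|\varphi_j+\log s|\leq C \quad\text{on } A\cap B_j(3), \text{ for every } j.
\end{align}
Choose smooth functions $\theta_j\leq 0$ on $B_j(8)$ that equal $0$ on $B_j(1)$ and $-2C-3$ outside $B_j(2)$. For $x\in A\cap V$, let $\lambda(x)$ be the regularized maximum, with parameter $1$, of the numbers $\varphi_j(x)+\theta_j(x)$ for which $x\in B_j(3)$. Recall that the regularized maximum is smooth, convex, and non-decreasing in each variable. It commutes with adding a constant, differs from the maximum by at most $1$, and is unchanged when one omits an entry that is smaller than another by at least $2$ (\cite[Lemma I.5.18]{Demailly}).

By (\ref{eq:comparable}), the $j$-th entry can be omitted outside $B_j(2)$. So $\lambda$ is smooth on $A\cap V$, and $|\lambda+\log s|\leq C+1$. Moreover, $dd^c\lambda$ is bounded below by a convex combination of the forms $dd^c\theta_j$, and hence by a constant multiple of $\Theta$.

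Multiply $\lambda$ by a smooth function that has compact support in $V$ and equals $1$ near $\partial A$, and extend the product by zero to $A$. The resulting function agrees with $\lambda$ outside a compact subset of $A$. Thus it tends to $+\infty$ at $\partial A$, and its $dd^c$ is bounded below by a constant multiple of $\Theta$. Multiplying it by a small positive number and adding a constant gives $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twoends}]
Let $Y$ be a relatively compact domain containing $\overline\Omega$. Since $X$ is connected and not compact, the sets $A$, $\partial A$, and $Y\setminus\overline\Omega$ are not empty. Take $\Theta$ on $Y$ and $\varphi$ on $A$ from Lemmas~\ref{lem:gauduchon} and~\ref{lem:exhaustion}, and put $\psi:=\log\varphi$. On $A$, define
\begin{align}
\Tt:=2\Theta+dd^c(\varphi-\log\varphi)=2\Theta+\Big(1-\frac1\varphi\Big)dd^c\varphi+d\psi\wedge d^c\psi.
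\end{align}
Then
\begin{align} \label{eq:metric}
dd^c\Tt=0 \qquad\text{and}\qquad \Tt\geq\Theta+d\psi\wedge d^c\psi.
\end{align}
For a real function $g$ on $A$, define $|dg|$ by $dg\wedge d^cg\wedge\Tt=|dg|^2\,\Tt^2$. This is a fixed multiple of the norm of $dg$ in the metric $\Tt$. By (\ref{eq:metric}), $|d\psi|\leq 1$.

\medskip
{\em Step 1: a harmonic function of finite energy.}
Fix a smooth $\chi\colon Y\to[0,1]$ that equals $0$ near $F$ and $1$ near $Y\setminus\Omega$. Then $d\chi$ has compact support in $A$. Exhaust $A$ by sets $A_k:=\{\varphi<c_k\}$ containing this support, where the $c_k$ are regular values of $\varphi$ that increase to infinity. Each $\overline{A_k}$ is compact with smooth boundary, and each of its components has non-empty boundary. The operator $g\mapsto(dd^cg\wedge\Tt)/\Tt^2$ is elliptic and annihilates constants. So there is a function $v_k$, smooth on $\overline{A_k}$, such that
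\begin{align}
dd^c(\chi+v_k)\wedge\Tt=0 \text{ on } A_k, \qquad v_k=0 \text{ on } \partial A_k.
\end{align}
Extend $v_k$ by zero to $Y$, and put $u_k:=\chi+v_k$. By the maximum principle, $0\leq u_k\leq 1$, and so $|v_k|\leq 1$.

Both $v_k^2$ and its differential vanish on $\partial A_k$. Integrating by parts twice gives
\[
\int_{A_k}dd^c(v_k^2)\wedge\Tt=\int_{A_k}v_k^2\,dd^c\Tt=0.
\]
Since $dd^c(v_k^2)=2\,dv_k\wedge d^cv_k+2v_k\,dd^cv_k$, it follows that
\begin{align} \label{eq:energy}
\int_{A_k}dv_k\wedge d^cv_k\wedge\Tt=\int_{A_k}v_k\,dd^c\chi\wedge\Tt\leq\int_A|dd^c\chi\wedge\Tt|<\infty.
\end{align}
The bound does not depend on $k$. As $\Theta\leq\Tt$, the Lipschitz functions $v_k$ form a bounded sequence in the Sobolev space $W^{1,2}(Y,\Theta)$, and they are supported in the compact set $\overline\Omega$. After passing to a subsequence, $v_k$ converges weakly in $W^{1,2}$ and strongly in $L^2$ to a function $v$ that vanishes outside $A$. By interior elliptic estimates, we may assume that $v_k\to v$ also in $C^\infty$ on compact subsets of $A$.

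Put $u:=\chi+v$. Then $u\in W^{1,2}_{\mathrm{loc}}(Y)$ and $0\leq u\leq 1$, with $u=0$ on $F$ and $u=1$ on $Y\setminus\Omega$. On $A$, the function $u$ is smooth and $dd^cu\wedge\Tt=0$. By (\ref{eq:energy}) and Fatou's lemma,
\begin{align}
E:=\int_A|du|^2\,\Tt^2<\infty.
\end{align}

\medskip
{\em Step 2: $u$ is pluriharmonic on $A$.}
Put $\tau:=dd^cu$ on $A$. Since $\tau\wedge\Tt=0$, the two eigenvalues of $\tau$ with respect to $\Tt$ have sum zero. If $|\tau|$ denotes their common absolute value, then $\tau\wedge\tau=-|\tau|^2\,\Tt^2$.

Let $\zeta\colon\R\to[0,1]$ be smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. For $R>0$, the function $\zeta_R:=\zeta(\psi/R)$ has compact support in $A$, and $|d\zeta_R|\leq\sup|\zeta'|/R$. Apply Stokes' theorem to $\zeta_R^2\,d^cu\wedge\tau$. Since $d\tau=0$, the Cauchy--Schwarz inequality gives
\begin{align}
I_R:=\int_A\zeta_R^2|\tau|^2\,\Tt^2=2\int_A\zeta_R\,d\zeta_R\wedge d^cu\wedge\tau\leq\frac{C}{R}\,E^{1/2}I_R^{1/2},
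\end{align}
where $C$ does not depend on $R$. Thus $I_R\leq C^2E/R^2$. Letting $R\to\infty$ shows that $\tau=0$.

\medskip
{\em Step 3: $dd^cu\geq 0$ on $\Omega$ in the sense of distributions.}
We work in a coordinate ball $U$ with closure in $\Omega$, with Lebesgue measure. Fix $a\in\C^2$, and let $\nabla_a=(\partial_a,\partial_{ia})$ be the pair of real directional derivatives along $a$ and $ia$. It suffices to show that
\begin{align} \label{eq:subharmonic}
\int_U\nabla_au\cdot\nabla_a\eta\leq 0
\end{align}
for every test function $\eta\geq 0$ on $U$. By Step 2, $(\partial_a^2+\partial_{ia}^2)u=0$ on $A\cap U$. Hence $\int_U\nabla_au\cdot\nabla_a\xi=0$ for every Lipschitz function $\xi$ with compact support in $A\cap U$.

For $\varepsilon>0$, put $T_\varepsilon(t):=t/(t+\varepsilon)$. Each $u_k$ vanishes near $F$, so $\eta\,T_\varepsilon(u_k)$ is an admissible choice of $\xi$. These functions are bounded in $W^{1,2}$ and converge to $\eta\,T_\varepsilon(u)$ in $L^2$, so they converge weakly in $W^{1,2}$. Therefore
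\begin{align}
\int_UT_\varepsilon(u)\,\nabla_au\cdot\nabla_a\eta=-\int_U\eta\,T_\varepsilon'(u)\,|\nabla_au|^2\leq 0.
\end{align}
As $\varepsilon\to 0$, the function $T_\varepsilon(u)$ tends boundedly to the indicator function of $\{u>0\}$. The gradient of a Sobolev function vanishes almost everywhere on each of its level sets, in particular on $\{u=0\}$. This proves (\ref{eq:subharmonic}).

\medskip
{\em Step 4: conclusion.}
By Step 3, $u$ agrees almost everywhere on $\Omega$ with a plurisubharmonic function $\widetilde u\colon\Omega\to[0,1]$. Suppose that $\widetilde u$ is constant. Since $F$ has non-empty interior, $\widetilde u=0$. Then $u$ takes only the values $0$ and $1$ almost everywhere on $Y$, so its gradient vanishes almost everywhere. As $Y$ is connected, $u$ is almost everywhere constant. This is impossible, because $u=0$ on the interior of $F$ and $u=1$ on the non-empty open set $Y\setminus\overline\Omega$.
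\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Suppose that $M$ is a non-compact $\omega$-bounded complex surface, and let $\{M_\alpha\}_{\alpha<\omega_1}$ be a filtration of $M$. Choose $\gamma<\delta$ in the intersection of the clubs given by Propositions~\ref{prop:liouville} and~\ref{prop:convex}. The set
\[
M_\delta\setminus\overline{M_\gamma}=M_\delta\cap(M\setminus\overline{M_\gamma})
\]
is Hartogs convex. Theorem~\ref{thm:twoends}, with $\Omega=M_\delta$ and $F=\overline{M_\gamma}$, yields a non-constant bounded plurisubharmonic function on $M_\delta$. This contradicts Proposition~\ref{prop:liouville}.
\end{proof}

\section{Sequentially compact complex manifolds} \label{sect:sequential}

This section contains the proofs of Theorems~\ref{thm:B} and~\ref{thm:C}. Each is obtained in a more precise form. Throughout, $n\geq 2$.

\begin{theoremBprime}
Assume CH. There is a sequentially compact complex manifold that is the union of a strictly increasing chain $\{M_\alpha\}_{\alpha<\omega_1}$ of open sets, each biholomorphic to $\C^n$.
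\end{theoremBprime}

Such a manifold is not Lindel\"of, and its weight is $\aleph_1$. So Theorem B$'$ implies Theorem~\ref{thm:B}.

Let $\EE$ be the set of injective holomorphic maps $\C^n\to\C^n$ that are locally uniform limits of holomorphic automorphisms of $\C^n$. It is closed under composition, and it contains every injective map that is a locally uniform limit of its members. We use the following standard fact twice. If automorphisms $a_k$ of $\C^n$ converge locally uniformly on a domain $D$ to an injective map $a$, then $a_k^{-1}\to a^{-1}$ locally uniformly on $a(D)$.

The successor steps of the construction use Fatou--Bieberbach maps, which are provided by the next result.

\begin{theorem}[{\cite[Theorem 9.1]{RR}}] \label{thm:RR}
Let $G$ be an automorphism of $\C^n$ with $G(0)=0$. Suppose that the eigenvalues of $\Lambda:=G'(0)$ satisfy $1>|\lambda_1|\geq\cdots\geq|\lambda_n|>|\lambda_1|^2$. Then $\Lambda^{-k}\circ G^k$ converges locally uniformly on the domain $D:=\{z : G^k(z)\to 0\}$ to a biholomorphic map from $D$ onto $\C^n$.
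\end{theorem}

The use of shears in the following proof also comes from Rosay and Rudin, who employ them in their study of tame sets (\cite[Section 3]{RR}).

\begin{lemma} \label{lem:successor}
For every sequence $(x_k)$ in $\C^n$, there is a non-surjective $\Phi\in\EE$ such that $(\Phi(x_k))$ has a convergent subsequence.
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:RR} to
\[
G(z_1,\ldots,z_n):=(z_2,\ z_1/4+z_2^2,\ z_3/2,\ \ldots,\ z_n/2).
\]
All eigenvalues of $G'(0)$ have modulus $1/2$, and $D$ omits the fixed point $(3/4,3/4,0,\ldots,0)$. The inverse $\Phi_0\colon\C^n\to D$ of the limit map is a non-surjective member of $\EE$. If $(x_k)$ is bounded, take $\Phi=\Phi_0$.

We claim that every unbounded sequence has a subsequence whose $k$-th term is sent to $(0,k,0,\ldots,0)$, for all $k$, by a single automorphism. After permuting the coordinates and passing to a subsequence, we may write its terms as $(a_k,b_k)\in\C\times\C^{n-1}$, where the $a_k$ are distinct and tend to infinity. By interpolation, there are entire maps $g\colon\C\to\C^{n-1}$ and $h\colon\C\to\C$ with $b_k+g(a_k)=(k,0,\ldots,0)$ and $h(k)=a_k$. The shear $(z_1,z')\mapsto(z_1,z'+g(z_1))$, followed by the shear $(z_1,z')\mapsto(z_1-h(z_2),z')$, proves the claim.

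Now suppose that $(x_k)$ is unbounded. Choose $y_k\in\C^n$ such that $\Phi_0(y_k)$ converges to a point of $\partial D$. Then $(y_k)$ is unbounded too. By the claim, some automorphism $a$ maps a subsequence of $(x_k)$ onto a subsequence of $(y_k)$. Take $\Phi=\Phi_0\circ a$.
\end{proof}

For the limit steps we need a form of Wold's theorem that an increasing union of a sequence of copies of $\C^n$, each Runge in the next, is biholomorphic to $\C^n$ (\cite[Theorem 1.2]{Wold}). We give the proof, because the recursion requires the inclusions into the union to belong to $\EE$.

\begin{lemma} \label{lem:limit}
Let a complex manifold $N$ be the union of open sets $N_0\subseteq N_1\subseteq\cdots$, and let $h_j\colon N_j\to\C^n$ be biholomorphic maps with $h_{j+1}\circ h_j^{-1}\in\EE$ for every $j$. Then there is a biholomorphic map $h\colon N\to\C^n$ with $h\circ h_j^{-1}\in\EE$ for every $j$.
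\end{lemma}

\begin{proof}
Composing the maps $h_j$ with automorphisms of $\C^n$ affects neither the hypothesis nor the conclusion. If automorphisms $a_k$ converge to $h_{j+1}\circ h_j^{-1}$, then $a_k^{-1}\circ h_{j+1}\to h_j$ locally uniformly on $N_j$. So we may adjust $h_{j+1}$ to be as close to $h_j$ as we wish on a given compact subset of $N_j$.

Fix compact sets $L_j\subseteq N_j$ whose interiors cover $N$, and let $B(R)$ denote the closed Euclidean ball of radius $R$ about the origin. Put $K_{-1}:=\emptyset$. Once $h_j$ has been adjusted, choose $R_j\geq j+2$ such that
\[
L_j\cup K_{j-1}\subseteq h_j^{-1}(B(R_j-1)),
\]
and put $K_j:=h_j^{-1}(B(R_j))$. Then adjust $h_{j+1}$ so that $\|h_{j+1}-h_j\|\leq 2^{-j-2}$ on $K_j$.

The maps $h_j$ converge locally uniformly to a holomorphic map $h\colon N\to\C^n$. The map $g_j:=h\circ h_j^{-1}-\operatorname{id}$ satisfies $\|g_j\|\leq 1/2$ on $B(R_j)$. By the Cauchy estimates, it is $\frac12$-Lipschitz on $B(R_j-1)$. Thus $h$ is injective on each of the sets $h_j^{-1}(B(R_j-1))$, which increase to $N$. If $\|y\|\leq R_j-2$, then $x\mapsto y-g_j(x)$ is a contraction of $B(R_j-1)$ into itself, and its fixed point $x$ satisfies $h(h_j^{-1}(x))=y$. Hence $h$ is bijective, and so it is biholomorphic. Finally, the injective map $h\circ h_j^{-1}$ is the limit of the maps $h_i\circ h_j^{-1}\in\EE$ as $i\to\infty$, so it belongs to $\EE$.
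\end{proof}

\begin{proof}[Proof of Theorem B$\,'$]
By CH, the pairs consisting of a countable ordinal and a sequence in $\C^n$ can be listed, with repetitions, as $(\alpha_\beta,(x_k^\beta)_k)$ for $\beta<\omega_1$, in such a way that $\alpha_\beta\leq\beta$. We recursively construct complex manifolds $M_\beta$ and biholomorphic maps $h_\beta\colon M_\beta\to\C^n$. We require that for $\alpha<\beta$, the manifold $M_\alpha$ be a proper open submanifold of $M_\beta$, and that $h_\beta\circ h_\alpha^{-1}\in\EE$. Put $M_0:=\C^n$ and $h_0:=\operatorname{id}$.

Given $M_\beta$, consider its points $p_k:=h_{\alpha_\beta}^{-1}(x_k^\beta)$. Apply Lemma~\ref{lem:successor} to the sequence $(h_\beta(p_k))$ to obtain $\Phi\in\EE$. Let $M_{\beta+1}$ be the disjoint union of the sets $M_\beta$ and $\C^n\setminus\Phi(\C^n)$. Define $h_{\beta+1}$ to be $\Phi\circ h_\beta$ on the first set and the inclusion on the second. This is a bijection onto $\C^n$, and we use it to make $M_{\beta+1}$ a complex manifold. The requirements are met, and $(p_k)$ has a subsequence that converges in $M_{\beta+1}$.

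At a limit ordinal $\delta$, put $M_\delta:=\bigcup_{\alpha<\delta}M_\alpha$, with the atlas $\{h_\alpha\}_{\alpha<\delta}$. It is connected and Hausdorff, because any two of its points lie in a common open set $M_\alpha$. Lemma~\ref{lem:limit}, applied along an increasing sequence cofinal in $\delta$, gives $h_\delta$. Since $\EE$ is closed under composition, $h_\delta\circ h_\alpha^{-1}\in\EE$ for every $\alpha<\delta$.

In the same way, $M:=\bigcup_{\alpha<\omega_1}M_\alpha$ is a complex manifold. Every sequence $(p_k)$ in $M$ lies in some $M_\alpha$, and the pair $(\alpha,(h_\alpha(p_k))_k)$ occurs in the list at some place $\beta$. Then $(p_k)$ has a subsequence that converges in $M_{\beta+1}$, and hence in $M$.
\end{proof}

It remains to prove Theorem~\ref{thm:C}. Recall that $\mathfrak{p}$ is the least size of a family of subsets of a countable set such that every finite subfamily has infinite intersection, but no infinite set is contained modulo a finite set in every member of the family.

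\begin{theoremCprime}
Every sequentially compact complex surface of weight less than $\mathfrak{p}$ is compact.
\end{theoremCprime}

\begin{proof}
By Theorem~\ref{thm:A}, it suffices to show that such a surface $M$ is $\omega$-bounded. This is a well-known argument (cf.~\cite{Hechler}). Cover $M$ by fewer than $\mathfrak{p}$ relatively compact open sets $U_i$. Suppose that a countable set $S\subseteq M$ has non-compact closure. Then any finitely many of the sets $S\setminus U_i$ have infinite intersection. So there is an infinite $S'\subseteq S$ that meets each $U_i$ in a finite set. An injective enumeration of $S'$ has no convergent subsequence, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
By Theorem~\ref{thm:B}, the statement fails under CH. Martin's Axiom together with the negation of CH implies $\mathfrak{p}>\aleph_1$, and then the statement holds by Theorem C$'$. Both hypotheses are consistent relative to ZFC (\cite[Chapters 13 and 16]{Jech}).
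\end{proof}

\end{document}
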